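\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{{\rm Aut}}

\title[Automorphisms of a shift of linear growth]{Automorphisms of a shift of linear growth: a short proof via asymptotic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a shift $X$ whose complexity satisfies $\limsup P_X(n)/n<k$, Cyr and Kra proved that any finitely generated group of automorphisms is virtually $\Z^d$ with $d<k$. We give a short, self-contained proof, which needs only $\liminf P_X(n)/n<k$. It rests on an observation valid in every shift: an automorphism that moves infinitely many points must move both points of some asymptotic pair.
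\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sigma)$ be a shift over a finite alphabet, let $\Aut(X)$ be its group of automorphisms, and let $P_X(n)$ be the number of words of length $n$ occurring in $X$ (see Section~\ref{sec:notation} for definitions). Full shifts~\cite{H} and mixing shifts of finite type~\cite{BLR} have very large automorphism groups. Cyr and Kra~\cite[Theorem~1.1]{CK} showed that linear growth of $P_X$ forces $\Aut(X)$ to be small, with no dynamical hypothesis on $X$. Our purpose is to give a short proof of their theorem. We state it with $\liminf$, where they assume the same bound on the $\limsup$:

\begin{theorem}\label{thm:main}
Let $k\in\N$ and let $(X,\sigma)$ be a shift with
\begin{equation}\label{eq:growth}
\liminf_{n\to\infty}P_X(n)/n<k.
\end{equation}
If $G$ is a finitely generated subgroup of $\Aut(X)$, then $G$ is virtually $\Z^d$ for some $d<k$.
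\end{theorem}

One further counting lemma recovers the other three theorems in the introduction of~\cite{CK}, again under~\eqref{eq:growth}. Writing $[\sigma]$ for the full group, we have:

\begin{theorem}\label{thm:dense}
If $(X,\sigma)$ satisfies~\eqref{eq:growth} and its aperiodic points are dense, then $\Aut(X)\cap[\sigma]$ has finite index in $\Aut(X)$ and is isomorphic to $\Z^d$ for some $d<k$.
\end{theorem}

The results for transitive shifts and for minimal shifts merge into one statement:

\begin{theorem}\label{thm:transitive}
If $(X,\sigma)$ is an infinite transitive shift satisfying~\eqref{eq:growth}, then $|\Aut(X)/\langle\sigma\rangle|<k$.
\end{theorem}

The original proof of Theorem~\ref{thm:main} covers the aperiodic points by finitely many transitive subsystems and bounds the number of automorphisms of each range, using Cassaigne's theorem~\cite{C} that linear growth makes $P_X(n+1)-P_X(n)$ bounded. It then passes from transitive shifts to shifts with dense aperiodic points, and from these to general shifts. Our proof, which is all in Section~\ref{sec:general}, needs none of these steps. We find fewer than $k$ aperiodic orbits that together meet every asymptotic pair (Lemma~\ref{lem:count}). A subgroup of finite index in $\Aut(X)$ acts on each of them by translations, and an automorphism that fixes them pointwise moves only finitely many points (Proposition~\ref{prop:support}). Applying this to commutators gives the theorem.

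Several ingredients come from earlier work. The count of one-sided sequences with more than one left extension goes back to Boshernitzan~\cite{B}. It was applied to automorphisms of minimal shifts by Cyr and Kra~\cite[Section~5]{CK}, by Donoso, Durand, Maass, and Petite~\cite{DDMP}, and by Coven, Quas, and Yassawi~\cite{CQY}. The closest argument to ours is that of~\cite[Theorem~3.1]{DDMP}, which uses the action on asymptotic components to show that $\Aut(X)/\langle\sigma\rangle$ is finite under~\eqref{eq:growth}, provided some point of an asymptotic pair has $\omega$-limit set $X$. Recording an automorphism by its translations along finitely many orbits, and passing to the stabilizer of a finite set of periodic points, are both taken from~\cite{CK}. What we add is the choice of orbits in Lemma~\ref{lem:count}, which gives $d<k$ directly, and Proposition~\ref{prop:support}, which removes any need for these orbits to be dense. A related statement for finite words, that an automorphism fixing the isolated periodic points is determined by its action on certain extensions of special words, is proved by Pavlov and Schmieding~\cite[Section~3]{PS}.

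\section{Background and notation}\label{sec:notation}

\subsection{Shift systems}
Let $\A$ be a finite set, give $\A^\Z$ the product topology, and let $(\sigma x)(n)=x(n+1)$. A \emph{shift} is a nonempty closed set $X\subseteq\A^\Z$ with $\sigma X=X$. The \emph{orbit} of $x$ is $\{\sigma^tx\colon t\in\Z\}$. The point $x$ is \emph{periodic} if its orbit is finite and \emph{aperiodic} otherwise, and $X$ is \emph{transitive} if it has a dense orbit. We write $x[s,t)$ for the word $x(s)\cdots x(t-1)$, so that $P_X(n)=|\{x[0,n)\colon x\in X\}|$.

The \emph{rays} of $x$ are the sequences $x[t,\infty)=x(t)x(t+1)\cdots$ for $t\in\Z$, each reindexed to start at $0$. Let $X^+$ be the set of all rays of points of $X$. Deleting the first letter is a surjection $X^+\to X^+$, also denoted by $\sigma$. A ray $r$ is \emph{periodic} if $\sigma^pr=r$ for some $p\geq1$.

\subsection{Automorphisms and asymptotic pairs}
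An \emph{automorphism} is a homeomorphism $\varphi$ of $X$ commuting with $\sigma$. Its \emph{support} is the open set $\{x\in X\colon\varphi x\neq x\}$, which is invariant under both $\sigma$ and $\varphi$. The \emph{full group} $[\sigma]$ consists of the homeomorphisms of $X$ that send each point into its own orbit.

Two distinct points $x,y\in X$ form an \emph{asymptotic pair} if $x(n)=y(n)$ for all sufficiently large positive $n$. Equivalently, the distance between $\sigma^nx$ and $\sigma^ny$ tends to $0$ as $n\to+\infty$. By uniform continuity, automorphisms take asymptotic pairs to asymptotic pairs. Hence the set
$$
S:=\{x\in X\colon x\text{ belongs to an asymptotic pair}\}
$$
is invariant under $\Aut(X)$.

\subsection{Group theoretic terminology}
A group is \emph{virtually $\Z^d$} if it has a subgroup of finite index isomorphic to $\Z^d$, where $d=0$ is allowed. We use two standard facts: a subgroup of finite index in a finitely generated group is finitely generated, and a finitely generated abelian group is virtually $\Z^d$ for some $d$.

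\section{General shifts of linear growth}\label{sec:general}

\subsection{The support of an automorphism}
No bound on the complexity is needed in this subsection. We begin with a local form of the classical fact that an infinite shift has an asymptotic pair (see~\cite{A}).

\begin{lemma}\label{lem:finite}
Let $(X,\sigma)$ be a shift, let $U\subseteq X$ be clopen, and let $M=\bigcup_{t\in\Z}\sigma^tU$. If every point of $U$ returns to $U$ under a positive power of $\sigma$, and no two points of $M$ form an asymptotic pair, then $M$ is finite.
\end{lemma}

\begin{proof}
By compactness there is $N$ such that $U\subseteq Y:=\bigcup_{t=1}^N\sigma^{-t}U$. The set $Y$ is compact and $\sigma Y\subseteq Y\subseteq M$.

There is $n$ such that, for $y\in Y$, the word $y[0,n)$ determines the letter $y(-1)$. Otherwise a limit would give two points of $Y$ that agree on $[0,\infty)$ and differ at $-1$. Applying this to $\sigma^ty,\dots,\sigma y$ in turn, we see that $y[t,t+n)$ determines $y[0,t+n)$. So for every $t\geq0$ there are at most $|\A|^n$ words $y[0,t+n)$ with $y\in Y$, and hence there are at most $|\A|^n$ rays $y[0,\infty)$ with $y\in Y$. Distinct points of $Y$ cannot agree on $[0,\infty)$, and so $Y$ is finite. As $\sigma$ is injective, $\sigma Y=Y$, and therefore $M=Y$.
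\end{proof}

For the support of an automorphism, the first hypothesis of the lemma follows from the second:

\begin{proposition}\label{prop:support}
Let $(X,\sigma)$ be a shift. If $\varphi\in\Aut(X)$ fixes at least one point of every asymptotic pair, then $\varphi$ has finite support.
\end{proposition}

\begin{proof}
The set $U=\{x\in X\colon(\varphi x)(0)\neq x(0)\}$ is clopen, and the support of $\varphi$ is $M=\bigcup_{t\in\Z}\sigma^tU$. By assumption, no two points of $M$ form an asymptotic pair. If $x\in U$, then $x$ and $\varphi x$ are distinct points of $M$, and so they differ at some coordinate $t>0$. This says that $\sigma^tx\in U$, and Lemma~\ref{lem:finite} applies.
\end{proof}

\subsection{Counting asymptotic pairs}

\begin{lemma}\label{lem:count}
If $(X,\sigma)$ satisfies~\eqref{eq:growth}, then $S$ is a finite union of orbits. Moreover, there are aperiodic points $x_1,\dots,x_m\in S$, with $0\leq m<k$, such that every asymptotic pair has a point in the orbit of some $x_i$.
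\end{lemma}

\begin{proof}
For each ray in $X^+$, choose one preimage under $\sigma$ and call it \emph{ordinary}. Since $\sigma$ is injective on periodic rays, we can arrange that all periodic rays are ordinary. Let $E\subseteq X^+$ be the set of rays that are not ordinary.

We claim that $|E|<k$. If not, take $k$ rays in $E$ and let $B$ be the set of their images under $\sigma$, so that $|\sigma^{-1}B|\geq|B|+k$. For all large $n$, the rays in $B$ begin with distinct words of length $n$. These $|B|$ words have, in total, at least $|B|+k$ extensions by one letter to the left, and every other word of length $n$ in $X$ has at least one. Thus $P_X(n+1)\geq P_X(n)+k$ for all large $n$, contradicting~\eqref{eq:growth}.

Taking ordinary preimages repeatedly extends each $r\in X^+$ to a unique point $x_r\in X$ such that $x_r[0,\infty)=r$ and $x_r[t,\infty)$ is ordinary for all $t<0$. Let $x_1,\dots,x_m$ be the points $x_r$ with $r\in E$, and let $T$ be the union of their orbits. Each such $x_r$ is aperiodic because $r$ is not periodic. It lies in $S$ because $\sigma x_r$ and $x_{\sigma r}$ agree on $[0,\infty)$ and differ at $-1$.

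Every point $x$ that has a ray in $E$ lies in $T$. Indeed, a ray that is not periodic equals $x[t,\infty)$ for at most one $t$. As $E$ is finite, there is a least $t$ such that $r:=x[t,\infty)\in E$, and then $\sigma^tx=x_r$.

Now let $x,y$ be an asymptotic pair, shifted so that their last difference is at $0$. The rays $x[0,\infty)$ and $y[0,\infty)$ are distinct and have the same image under $\sigma$, so one of them, say $r=x[0,\infty)$, lies in $E$. Thus $x\in T$. Either $y\in T$ as well, or all rays of $y$ are ordinary and $\sigma y=x_{\sigma r}$. Hence $T$ meets every asymptotic pair, and $S$ is the union of the orbits of the points $x_r$ and $x_{\sigma r}$ with $r\in E$.
\end{proof}

\subsection{Finitely generated groups of automorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\Aut(X)$ permutes the finitely many orbits in $S$, so the subgroup $\Gamma$ preserving each of them has finite index. Let $x_1,\dots,x_m$ be as in Lemma~\ref{lem:count}. Since these points are aperiodic, the equations $\varphi x_i=\sigma^{e_i(\varphi)}x_i$ define a homomorphism
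\begin{equation}\label{eq:e}
e=(e_1,\dots,e_m)\colon\Gamma\to\Z^m.
\end{equation}
An element of $\ker e$ fixes a point of every asymptotic pair, and so has finite support by Proposition~\ref{prop:support}. In particular, it has finite order.

The group $H=G\cap\Gamma$ has finite index in $G$, so it has a finite generating set $h_1,\dots,h_s$. The commutators $[h_i,h_j]$ lie in $\ker e$. The union of their supports is therefore a finite $\sigma$-invariant set, and so for some $p\geq1$ it is contained in
$$
F=\{x\in X\colon\sigma^px=x\}.
$$
The set $F$ is finite and invariant under $H$, and the generators of $H$ commute on $X\setminus F$. Thus any two elements of $H$ commute on $X\setminus F$, and the subgroup of $H$ fixing $F$ pointwise is abelian. This subgroup has finite index in $G$, so it is finitely generated and has a subgroup $L\cong\Z^d$ of finite index. Since $L$ is torsion free, $e$ is injective on $L$. Therefore $d\leq m<k$.
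\end{proof}

\section{Shifts with a dense set of aperiodic points}\label{sec:dense}

This section is needed only for Theorems~\ref{thm:dense} and~\ref{thm:transitive}. Let $\omega(x)$ be the closed, $\sigma$-invariant set of subsequential limits of $\sigma^nx$ as $n\to+\infty$, and call $x$ \emph{recurrent} if $x\in\omega(x)$. The next lemma is a variant, for forward recurrence, of a count of Pavlov and Vanier~\cite[Lemma~3.3]{PV}.

\begin{lemma}\label{lem:recurrent}
If $(X,\sigma)$ satisfies~\eqref{eq:growth}, then its nonrecurrent points form fewer than $k$ orbits.
\end{lemma}

\begin{proof}
Suppose $y_1,\dots,y_k$ are nonrecurrent, hence aperiodic, and lie in distinct orbits. Given $R\in\N$, choose $n$ with $P_X(n)<k(n-2R)$. There are $n-2R$ intervals of $n$ integers containing $[-R,R]$. By the pigeonhole principle,
$$
y_i[a,a+n)=y_j[a+t,a+t+n)
$$
for two such intervals, where $t\geq0$ and $(i,0)\neq(j,t)$. Thus on $[-R,R]$ the point $\sigma^ty_j$ agrees with $y_i$ and the point $\sigma^{-t}y_i$ agrees with $y_j$. Let $R\to\infty$ along a sequence on which $i$ and $j$ are constant. Then $\sigma^ty_j\to y_i$ and $\sigma^{-t}y_i\to y_j$, and $t\to\infty$ because $\sigma^ty_j\neq y_i$ for every $R$. The first limit gives $y_i\in\omega(y_j)$, and the second then gives $y_j\in\omega(y_j)$, a contradiction.
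\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $S'$ be the union of $S$ and the set of nonrecurrent points. It is invariant under $\Aut(X)$, and it is a finite union of orbits by Lemmas~\ref{lem:count} and~\ref{lem:recurrent}. A clopen set disjoint from $S'$ consists of periodic points by Lemma~\ref{lem:finite}, and so is empty. Hence the closures of the finitely many orbits in $S'$ cover $X$.

An automorphism preserving each orbit in $S'$ agrees with a power of $\sigma$ on each of these closures, and so lies in $[\sigma]$. Thus $\Aut(X)\cap[\sigma]$ has finite index in $\Aut(X)$. It is contained in $\Gamma$, and the map~\eqref{eq:e} is injective, since a finite support is an open set of periodic points and hence is empty. So $\Aut(X)\cap[\sigma]$ embeds in $\Z^m$, where $m<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Since $X$ is infinite, a dense orbit consists of aperiodic points. By the previous proof, this orbit lies in the orbit closure of some $x\in S'$, and so $x$ has dense orbit. Given $\varphi_1,\dots,\varphi_k\in\Aut(X)$, it suffices to find $i\neq j$ and $t\in\Z$ with $\varphi_i=\sigma^t\varphi_j$.

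If $x$ is nonrecurrent, then so are the points $\varphi_ix$. By Lemma~\ref{lem:recurrent}, $\varphi_ix=\sigma^t\varphi_jx$ for some $i\neq j$ and some $t$, and density gives $\varphi_i=\sigma^t\varphi_j$.

If $x$ is recurrent, then $x\in S$ and $\omega(x)=X$, and we argue as in~\cite{DDMP}. By the proof of Lemma~\ref{lem:count}, every point of $S$ has a ray in the set $\sigma E$, which has fewer than $k$ elements. So for some $i\neq j$ and some $t$, the points $\varphi_ix$ and $\sigma^t\varphi_jx$ agree at all large positive coordinates. By continuity, $\varphi_i$ and $\sigma^t\varphi_j$ agree on $\omega(x)=X$.
\end{proof}

\section{An example}

The bound $d<k$ is sharp, as shown in~\cite[Section~6]{CK} using Sturmian shifts. A countable shift gives the same conclusion and illustrates the proof. Let $X$ consist of the points of $\{0,1,\dots,k-1\}^\Z$ with at most one nonzero coordinate, so that $P_X(n)=(k-1)n+1$. The set $E$ consists of the $k-1$ rays $a000\cdots$ with $a\neq0$, and $T$ is the set of nonconstant points. Translating each nonzero letter by its own fixed amount defines an automorphism, and so~\eqref{eq:e} is an isomorphism from $\Gamma$ onto $\Z^{k-1}$.

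\end{document}
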